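\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\DV}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathbb B}\newcommand{\BD}{\mathbb D}\newcommand{\BE}{\mathbb E}
\newcommand{\BF}{\mathbb F}\newcommand{\BG}{\mathbb G}\newcommand{\BH}{\mathbb H}
\newcommand{\BK}{\mathbb K}\newcommand{\BM}{\mathbb M}\newcommand{\BV}{\mathbb V}
\newcommand{\BW}{\mathbb W}\newcommand{\BY}{\mathbb Y}\newcommand{\BZ}{\mathbb Z}
\newcommand{\CA}{\mathcal A}\newcommand{\CE}{\mathcal E}\newcommand{\CK}{\mathcal K}
\newcommand{\CL}{\mathcal L}\newcommand{\CM}{\mathcal M}\newcommand{\CN}{\mathcal N}
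\newcommand{\CV}{\mathcal V}
\newcommand{\bv}{\mathbf v}\newcommand{\bu}{\mathbf u}\newcommand{\bw}{\mathbf w}
\newcommand{\bn}{\mathbf n}\newcommand{\bH}{\mathbf H}\newcommand{\bG}{\mathbf G}
\newcommand{\bT}{\mathbf T}\newcommand{\bD}{\mathbf D}\newcommand{\bW}{\mathbf W}
\newcommand{\mm}{\mathbf m}\newcommand{\fp}{\mathfrak p}
\newcommand{\pd}{\partial}\newcommand{\ep}{\epsilon}
\newcommand{\id}{\mathrm{id}}\newcommand{\oo}{{}_0}
\newcommand{\jp}[1]{[\![#1]\!]}

\begin{document}
\title{\bf Local well-posedness for two phase magnetohydrodynamics\\
with large data in the full range of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study two viscous conducting liquids separated by a capillary interface.
Frolova and Shibata solved this problem locally in time in the maximal $L_p$-$L_q$
regularity class, for $2/p+N/q<1$ and a small initial height function.
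We remove the smallness assumption and show that their class is the right one
exactly when $2/p+N/q<2$. We also prove existence, uniqueness and continuous
dependence, in a slightly larger class, whenever $1/p+N/q<2$. This is the whole
range in which the initial interface is $C^1$, and it comes arbitrarily close to
the scaling critical regularity of all the unknowns.
The two lines $2/p+1/q=1,2$ are excluded, as usual.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^N$, $N\ge2$, be a domain whose boundary $S$ is compact and of
class $C^3$. Let $\Gamma\subset\Omega$ be a compact connected $C^\infty$
hypersurface which divides $\Omega$ into two domains $\Omega_\pm$ with boundaries
$\Gamma\cup S_\pm$, each $S_\pm$ being connected or empty. The domain $\Omega$ may
be unbounded. Let $\bn$ be the unit normal of $\Gamma$ pointing into $\Omega_-$.
Fix $d_0>0$ such that $(y,d)\mapsto y+d\bn(y)$ is a diffeomorphism of
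$\Gamma\times[-d_0,d_0]$ onto a set $\overline U\subset\Omega$. We denote its inverse by
$(\Pi,d)$ and extend $\bn$ to $U$ as $\bn\circ\Pi$. The unknown interface is
$$\Gamma_t=\{y+h(y,t)\bn(y)\mid y\in\Gamma\},\qquad |h|<d_0 .$$
It has normal $\bn_t$, normal velocity $V$ and curvature vector
$\Delta_{\Gamma_t}x$, and it divides $\Omega$ into $\Omega_{t\pm}$. We write
$\dot\Omega=\Omega_+\cup\Omega_-$, $\dot\Omega_t=\Omega_{t+}\cup\Omega_{t-}$ and
$\jp f=f_+-f_-$; the index $\tau$ denotes the tangential part. The velocity
$\bv$, the pressure $\fp$ and the magnetic field $\bH$ satisfy
\begin{equation}\label{fluid}
\begin{aligned}
\rho(\pd_t\bv+\bv\cdot\nabla\bv)-\DV(\bT(\bv,\fp)+\bT_M(\bH))=0,\quad\dv\bv&=0
&&\text{in }\dot\Omega_t,\\
\jp{\bT(\bv,\fp)+\bT_M(\bH)}\bn_t=\sigma\Delta_{\Gamma_t}x,\quad\jp\bv=0,\quad V&=\bv\cdot\bn_t
&&\text{on }\Gamma_t,\\
\bv&=0&&\text{on }S,
\end{aligned}
\end{equation}
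\begin{equation}\label{mag}
\begin{aligned}
\mu\pd_t\bH-\alpha^{-1}\Delta\bH-\mu\DV(\bv\otimes\bH-\bH\otimes\bv)&=0&&\text{in }\dot\Omega_t,\\
\jp{\bH_\tau}=0,\quad\jp{\mu\bH\cdot\bn_t}=0\quad\text{on }\Gamma_t,\qquad\bH\cdot\bn_S&=0&&\text{on }S,\\
\jp{\alpha^{-1}\curl\bH}\bn_t=\kappa V\jp{\mu\bH},\quad\jp{\mu\dv\bH}=0\quad\text{on }\Gamma_t,\qquad
(\curl\bH)\bn_S&=0&&\text{on }S,
\end{aligned}
\end{equation}
with $(\bv,\bH,h)|_{t=0}=(\bv_0,\bH_0,h_0)$. Here
$\bT(\bv,\fp)=\nu\bD(\bv)-\fp I$, $\bD(\bv)=\nabla\bv+\nabla\bv^\top$,
$\bT_M(\bH)=\mu(\bH\otimes\bH-\frac12|\bH|^2I)$,
$(\curl\bH)_{ij}=\pd_iH_j-\pd_jH_i$, $\DV$ acts on rows, and $\bn_S$ is the normal of $S$.
The coefficients $\rho,\nu,\mu,\alpha$ are positive and constant in each phase,
$\sigma>0$, and we put $\gamma=(\alpha\mu)^{-1}$.

The constant $\kappa\in\R$ is arbitrary. On $\Gamma_t$ we have
$\jp{\mu(\bv\otimes\bH-\bH\otimes\bv)}\bn_t=-V\jp{\mu\bH}$. Hence $\kappa=-1$ gives
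the system solved in \cite{FS} (or $\kappa=1$, with the opposite sign for $\curl$);
the constant outer pressure of \cite{FS} is absorbed in $\fp_+$. The value
$\kappa=0$ expresses Faraday's law across a moving interface. For this value we
also prove that $\dv\bH=0$ is propagated.

Free boundary problems for viscous resistive MHD were first solved by Padula and
Solonnikov \cite{PS}; see also \cite{So}. For two liquids, Frolova and Shibata
\cite{FS} obtained solutions with
\begin{equation}\label{class}
\bv,\bH\in H^1_pL_q\cap L_pH^2_q,\qquad h\in H^1_pW^{2-1/q}_q\cap L_pW^{3-1/q}_q
\end{equation}
when $2/p+N/q<1$ and $h_0$ is small in $B^{3-1/p-1/q}_{q,p}(\Gamma)$. Oishi and
Shibata \cite{OS} treated a related problem without surface tension. Jing and Wang
\cite{JW} treated $N=3$ and $p=q>5$, with magnetic coefficients that do not jump and an
initial interface that is $C^3$ or a small perturbation of a $C^3$ surface.
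Without magnetic field, general interfaces were considered for $p=q>N+2$ by
K\"ohne, Pr\"uss and Wilke \cite{KPW}; see also \cite{PrS}. K\"ohne and Saal
\cite{KS} lowered the exponent to $p=q>(N+2)/2$ for a flat reference
interface. Results in critical spaces \cite{OgS,ZFHY} concern small data near a half
space, without surface tension. In the results with surface tension just quoted,
the initial velocity is bounded.

We prove the following, with no smallness condition on the data.
\begin{itemize}
\item If $1/p+N/q<2$, the problem is locally well-posed (Theorem \ref{thm:1}).
If $1/p+N/q\ge2$, the space of initial heights contains functions that are not Lipschitz.
\item If $2/p+N/q<2$, the solution belongs to the class \eqref{class} (Theorem \ref{thm:2}).
\item If $2/p+N/q\ge2$, the solution need not belong to \eqref{class}, even for
small data and $\bH=0$ (Theorem \ref{thm:3}).
\end{itemize}
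For example, taking $q=N$ and $p$ close to $1$, we can solve the problem for
solenoidal $\bv_0\in H^\ep_N$, $\bH_0\in H^\ep_N$ and $h_0\in W^{2-1/N+\ep}_N$, with any $\ep>0$.
The value $\ep=0$ is scaling critical, and we do not treat it. As far as we know,
Theorems \ref{thm:1} and \ref{thm:3} are new even for the two phase Navier--Stokes
equations. Our assumptions on the fixed surfaces are stronger than those stated in
\cite{FS}, where $\Gamma\in C^3$ and $S\in C^2$. Since $h_0$ is rough and large,
the smoothness of $\Gamma$ does not restrict the shape of $\Gamma_0$.

There are three main points in the proof. First, the transport term
$\bv\cdot\nabla_\Gamma h$ is too rough when $\bv$ is unbounded. We eliminate it by letting
the parametrization of $\Gamma_t$ move tangentially according to a first order
parabolic equation. This is a variant of DeTurck's trick \cite{DeT,EF}, and it replaces
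the mollified velocity of \cite{PS,FS}. Secondly, we solve \eqref{mag} with one
derivative less than \eqref{fluid}. Thirdly, we invert the linearization at the
actual initial interface, by localization as in \cite{KPW,PrS} and a compactness
argument for the pressure.

\paragraph{Notation.}
We write $L_aH^k_b$ for $L_a((0,T),H^k_b)$, $CL_b$ for $C([0,T],L_b)$, and so on.
Always $T\le1$. The letter $\ep$ denotes small positive constants, and $a'=a/(a-1)$.
Functions on $\dot\Omega$ or $\dot\Omega_t$ belong to a space if, in each phase, they are
restrictions of functions in the corresponding space over $\R^N$. We do not
distinguish scalar and vector valued spaces. $\hat H^1_b(\Omega)$ is the space of
functions with gradient in $L_b(\Omega)$, modulo constants, and
$\hat H^{-1}_q=\hat H^1_{q'}(\Omega)^*$.

\section{Change of variables and statement of the main results}

\subsection{Function spaces and products}

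Throughout, $1<p,q<\infty$, $1/p+N/q<2$ and $2/p+1/q\ne1,2$. Then $q>N/2$, and we
can fix $s$ and $r$ with
\begin{equation}\label{exp}
s=2p,\qquad\max(N,q)<r\le2q,\qquad\frac1p+\frac Nq<1+\frac Nr,\qquad\frac1p+\frac1r\ne1 .
\end{equation}
Define $r_1\in[r,\infty)$ by $1/r_1=1/q-1/r$. In the bulk we use
$$\BE_{a,b}=H^1_aL_b\cap L_aH^2_b,\qquad
\BF_{a,b}=H^{1/2}_aL_b\cap L_aH^1_b=[L_aL_b,\BE_{a,b}]_{1/2},$$
and $\BE=\BE_{p,q}$. On $\Gamma$ we use
$$\BB=B^{3-1/p-1/q}_{q,p},\qquad\BK=L_pW^{2-1/q}_q\cap L_sW^{1-1/r}_r,\qquad
\BH=\{\eta\in L_pW^{3-1/q}_q\mid\pd_t\eta\in\BK\},$$
and the space $\BG$ of traces of $\BF_{p,q}$. We have $\nabla\BE_{a,b}\subset\BF_{a,b}$ and
$\BE_{a,b}\subset H^\theta_aH^{2-2\theta}_b$, $\BF_{a,b}\subset H^{\theta/2}_aH^{1-\theta}_b$
for $0\le\theta\le1$. Together with \eqref{exp} and Sobolev's inequality, this gives, for some $s_1>s$,
\begin{equation}\label{emb}
\begin{gathered}
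\BE\subset\BF_{s,r}\cap L_{s_1}H^1_r,\qquad\BF_{s,r}\subset C^\ep L_r\cap L_{s_1}L_\infty,\\
\BH\subset C\BB\cap C^\ep W^{2-1/r}_r,\qquad\BB\Subset W^{2-1/r}_r(\Gamma)\subset C^1(\Gamma).
\end{gathered}
\end{equation}

Each such space $Z$ is normed as a space of restrictions from the time line $\R$.
We denote by $\oo Z$ the restrictions to $t<T$ of elements vanishing for $t<0$, again
with the quotient norm. Even reflection at $t=T$ is an extension operator for
$\oo\BE$, $\oo\BF$ and $\oo\BH$, bounded uniformly in $T$. The norm of $\oo H^{1/2}_aL_b$
is uniformly equivalent to $\|(1+\pd_t)^{1/2}f\|_{L_aL_b}$.
We use the following trace results \cite{DHP,JS}. The initial values of
$\BE$ and $\BF_{s,r}$ form $B^{2-2/p}_{q,p}$ and $B^{1-1/p}_{r,s}$. Elements of $\BG$
have initial values if $2/p+1/q<1$, and traces of $\BE$ on $\Gamma$ have them if
$2/p+1/q<2$. In each of these four spaces, $\oo Z$ is the closed subspace on which the
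initial value, if it exists, is zero.

A linear operator between spaces $\oo Z$ is of \emph{lower order} if its norm is at most
$CT^\ep$. Examples are the inclusions $\oo\BE\subset\oo\BF_{p,q}$,
$\oo\BF_{a,b}\subset L_aL_b$, $\oo\BH\subset\BK\cap L_\infty W^{2-1/r}_r$, and
$\oo\BF_{p_1,q}\subset\oo\BF_{p,q}$ for $p_1>p$.

Let $\BM$ be the algebra of continuous functions on $\Omega\times[0,T]$ which belong to
$CH^1_r(U)\cap H^1_sL_r(U)$ and are constant on each component of the complement of $U$.
Composition with a smooth function is Lipschitz on bounded subsets of $\BM$.

\begin{lem}\label{prod}
{\rm(i)} Let $(a,b)$ be $(p,q)$, $(s,r)$ or $(s',r')$, and $m\in\BM$. Then $m$ is a
multiplier of $\BF=\BF_{a,b}$, and
\begin{align*}
\|mf\|_{\oo\BF}&\le C(\|m(0)\|_{L_\infty}+T^\ep\|m\|_\BM)\|f\|_{\oo\BF},\\
\|(m-m(0))f\|_{\oo\BF}&\le CT^\ep\|m\|_\BM\|f\|_{\BF}.
\end{align*}
The same inequalities hold with $H^1_pL_q$ on the left and $\BE$ on the right.

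{\rm(ii)} $\|fg\|_{\BF_{p,q}}\le C\|f\|_{\BF_{s,r}}\|g\|_{\BF_{s,r}}$ and
$\|fg\|_{\oo\BF_{p,q}}\le CT^\ep\|f\|_{\BF_{s,r}}\|g\|_{\oo\BF_{s,r}}$.

{\rm(iii)} $\|fg\|_\BK\le C(\|f\|_{L_\infty}\|g\|_\BK+\|g\|_{L_\infty}\|f\|_\BK)$, and
composition with a smooth function is Lipschitz on bounded subsets of $\BK\cap L_\infty$.
\end{lem}

\begin{proof}
(i) Let $1/a_1=1/a-1/s$ and $1/b_1=1/b-1/r$. Since $N/r<1$, we have
$\BF\subset L_{a_2}L_{b_1}$ for some $a_2>a$. Thus
$\|f\nabla m\|_{L_aL_b}\le CT^\ep\|m\|_\BM\|f\|_\BF$. This proves the assertions
when $m$ does not depend on $t$.

Now let $m(0)=0$, and extend $m$ by reflection to a function supported in $[0,2T]$.
Interpolation between $L_r$ and $H^1_r$ gives $\|m\|_{L_\infty}\le CT^\ep\|m\|_\BM$, which
bounds the norm of $m$ on $L_aL_b$. Since $2/s+N/r<2$, we have
$\BE_{a,b}\subset L_{a_1}L_{b_1}$. Hence $m$ maps $\BE_{a,b}$ to $H^1_aL_b$ with norm
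at most $C\|m\|_\BM$. By complex interpolation $m$ maps $\BF$ to $H^{1/2}_aL_b$ with norm
at most $CT^{\ep/2}\|m\|_\BM$. The general case follows from $m=m(0)+(m-m(0))$.
For the last assertion use
$\|f\pd_tm\|_{L_pL_q}\le\|m\|_\BM\|f\|_{L_sL_{r_1}}\le CT^\ep\|m\|_\BM\|f\|_\BE$.

(ii) By \eqref{emb}, $\BF_{s,r}\subset L_{s_1}L_{r_1}$. Let $1/p_1=1/s+1/s_1<1/p$.
We apply H\"older's inequality and the fractional Leibniz rule in mixed norms
\cite[Theorem A.8]{KPV}, with $t$ as the outer variable, to get
$$\|fg\|_{\BF_{p_1,q}}\le C(\|f\|_{\BF_{s,r}}\|g\|_{L_{s_1}L_{r_1}}+\|g\|_{\BF_{s,r}}\|f\|_{L_{s_1}L_{r_1}}).$$
Both estimates follow. Part (iii) is Moser's inequality \cite{RS}, applied at each time.
\end{proof}

\subsection{Parametrizations of the interface}\label{sec:par}

Let $d_1<d_0$, and fix $\bar h\in\BB$ with $|\bar h|\le d_1$. Choose
$\chi\in C_0^\infty(-d_0,d_0)$ equal to $1$ near $0$, with $d_1|\chi'|<1$. For
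$0\le\theta\le1$ the map $y\mapsto y+\theta\chi(d)(\bar h\circ\Pi)\bn$ is increasing on each
normal line, so it is a $C^1$ diffeomorphism of $\R^N$. Call it $X^\circ$ when
$\theta=1$. Let $\CE$ be a right inverse of the trace on $\Gamma$, bounded from
$W^{j-1/b}_b(\Gamma)$ to $H^j_b(\R^N)$ for $j=1,2,3$ and $b=q,r$, with values supported in a fixed
compact subset of $U$. For a small $\delta_0>0$ choose $h^\flat\in C^\infty(\Gamma)$ with
$\|h^\flat-\bar h\|_{W^{2-1/r}_r}<\delta_0$. For $\eta:\Gamma\to\R^N$ put
$$X[\eta](y)=y+\chi(d)(h^\flat\circ\Pi)\bn+\CE(\eta-h^\flat\bn).$$
Then $X[\eta]=\id+\eta$ on $\Gamma$. If
\begin{equation}\label{adm}
\|\eta-\bar h\bn\|_{W^{2-1/r}_r}<\delta_0,
\end{equation}
then $\|X[\eta]-X^\circ\|_{C^1}\le C\delta_0$, with $C$ independent of $h^\flat$.
We fix $\delta_0$ so small that all the maps $\id+\theta(X[\eta]-\id)$ are diffeomorphisms,
with images of $\Gamma$ uniformly transversal to $\bn$, and that the proof of Lemma
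\ref{repar} below applies. We call $\eta\in\BH$, and $X=X[\eta]$, \emph{admissible}
if \eqref{adm} holds for all $t$. In that case
$$\nabla X\in\BM,\qquad\pd_tX\in L_sH^1_r,\qquad\nabla^2X\in H^1_pL_q\cap L_pH^1_q\subset\BF_{p,q}.$$

\begin{lem}\label{comp}
Let $X$ be admissible and $(a,b)$ as in Lemma \ref{prod}. Composition with $X$ is an
automorphism of $\BE_{a,b}$ and of $\BF_{a,b}$. At a fixed time, under \eqref{adm} alone,
it is an automorphism of $L_b$, of $H^2_b$ and of their interpolation spaces.
\end{lem}

\begin{proof}
Both $X$ and $X^{-1}$ have second derivatives in $L_\infty L_r$ and time derivative in
$L_sL_\infty$. Moreover $L_r\cdot H^1_b\subset L_b$, and
$\nabla\BE_{a,b}\subset H^{1/2}_aL_b\subset L_{a_1}L_b$ because $s>2$.
Now use the chain rule and interpolate.
\end{proof}

\begin{lem}\label{repar}
Let $\eta\in\BB$ satisfy \eqref{adm}, and let $\xi\in\BB$, $\|\xi\|_{W^{2-1/r}_r}<\delta_0$.
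There is a unique function $k=k[\eta,\xi]$ near $\bar h$ such that $\id+\xi+k\bn$ is a $C^1$
diffeomorphism of $\Gamma$ onto $(\id+\eta)(\Gamma)$. The map $(\eta,\xi)\mapsto k$ is Lipschitz
in the norms of $L_q$ and of $L_\infty$. It is bounded and continuous in the norm of $\BB$, and
\begin{equation}\label{tame}
\|k\|_{W^{3-1/q}_q}\le C(1+\|\eta\|_{W^{3-1/q}_q}+\|\xi\|_{W^{3-1/q}_q}).
\end{equation}
\end{lem}

\begin{proof}
Let $\phi=d\circ X[\eta]^{-1}$. For $y$ in a fixed neighbourhood of $\Gamma$ we solve
$$\phi(Z(y))=d(y),\qquad Z=\id+\CE\xi+\tilde k\bn,$$
for $\tilde k$. If $X[\eta]$ is replaced by $X^\circ$ and $\xi=0$, the solution is
$\tilde k=\bar h\circ\Pi$, and there $\bn\cdot\nabla\phi=1$. So for small $\delta_0$ the
implicit function theorem applies, and $Z$ is $C^1$-close to $X^\circ$. Put $k=\tilde k|_\Gamma$.
Differentiating three times, first for smooth $\eta$ and $\xi$, we get
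$$|\nabla^3\tilde k|\le C\big(|\nabla^3\phi|\circ Z+|\nabla^3\CE\xi|
+(1+|\nabla^2\phi|\circ Z+|\nabla^2\CE\xi|)^2\big).$$
The derivatives of $X[\eta]^{-1}$ are bounded in the same way by those of $X[\eta]$.
Now \eqref{tame} follows from $\|\nabla^2f\|_{L_{2q}}^2\le C\|f\|_{C^1}\|f\|_{H^3_q}$.

For two pairs $(\eta_i,\xi_i)$ write $Z_1|_\Gamma=(\id+\eta_1)\circ\psi$, where $\psi$ is a
diffeomorphism of $\Gamma$ close to $\id$ in $C^1$. On $\Gamma$ we have
$|\phi_2\circ Z_1|\le C|\eta_1-\eta_2|\circ\psi$ and $\phi_2\circ Z_2=0$. Therefore
$|k_1-k_2|\le C(|\eta_1-\eta_2|\circ\psi+|\xi_1-\xi_2|)$, which gives the Lipschitz bounds.

Finally we use nonlinear interpolation \cite{Ta}. We have $\BB=(L_q,W^{3-1/q}_q)_{\theta,p}$
for some $\theta\in(0,1)$; let $K$ be the corresponding $K$-functional. Compare
$(\eta,\xi)$ with its mollifications, which still satisfy the hypotheses by \eqref{emb}.
The Lipschitz bound in $L_q$ and \eqref{tame} give
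$K(\lambda,k)\le C(\lambda+K(\lambda,\eta)+K(\lambda,\xi))$ for small $\lambda$. Hence $k\in\BB$.
Along a sequence converging in $\BB$, the integrals
$\int_0^{\lambda_0}(\lambda^{-\theta}K(\lambda,k))^p\,d\lambda/\lambda$ tend to $0$ uniformly as
$\lambda_0\to0$. Together with convergence in $L_q$, this proves continuity.
\end{proof}

\subsection{Derivation of the equations}

\begin{dfn}\label{sol}
A \emph{solution} on $(0,T)$ is a quadruple $(\bv,\fp,\bH,h)$ with
$$\bv\in\BE,\quad\nabla\fp\in L_pL_q,\quad\bH\in\BF_{s,r}\quad\text{on }\dot\Omega_t,\qquad
h\in C\BB\cap L_pW^{3-1/q}_q\cap H^1_sC(\Gamma),$$
which takes the initial values, satisfies \eqref{fluid} and the second line of \eqref{mag}
almost everywhere, and satisfies
\begin{multline}\label{weak}
\int_0^T\!\!\int_{\dot\Omega_t}\big\{\alpha^{-1}\mathfrak a(\bH,\Phi)
-\mu\bH\cdot(\pd_t\Phi+\bv\cdot\nabla\Phi)-\mu\DV(\bv\otimes\bH)\cdot\Phi\big\}\\
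+\kappa\int_0^T\!\!\int_{\Gamma_t}V\jp{\mu\bH}\cdot\Phi=(\mu\bH_0,\Phi(0)).
\end{multline}
Here $\mathfrak a(\bH,\Phi)=\frac12\sum_{i,j}(\curl\bH)_{ij}(\curl\Phi)_{ij}+\dv\bH\dv\Phi$.
The test fields vanish near $t=T$ and satisfy $\Phi,\nabla\Phi\in L_\infty L_{r'}$ and
$\pd_t\Phi\in L_sL_{r'}$ on $\dot\Omega_t$, $\jp{\Phi_\tau}=0$, $\jp{\gamma\Phi\cdot\bn_t}=0$
and $\Phi\cdot\bn_S=0$.
\end{dfn}

Since $-\Delta=\DV\curl-\nabla\dv$, Green's formula shows that \eqref{weak} is the weak
form of the first and third lines of \eqref{mag}. The definition refers to no
parametrization of $\dot\Omega_t$.

Let $X=X[\eta]$ be admissible and $\Gamma_t=X(\Gamma,t)$. Let $M=\nabla X$ be the Jacobian matrix, and put
\begin{gather*}
J=\det M,\quad A=JM^{-1},\quad\nabla_X=M^{-\top}\nabla,\quad
\bn_X=M^{-\top}\bn/|M^{-\top}\bn|,\quad P=I-\bn\otimes\bn,\\
Q_X=I-\frac{\bn\otimes\bn_X}{\bn\cdot\bn_X},\qquad R=MP+M^{-\top}(I-P)\quad(R=I\text{ off }U).
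\end{gather*}
An index $X$ on a differential operator means that $\nabla$ is replaced by $\nabla_X$.
For $f:\Gamma\to\R^N$ put $\CK_Xf=g_X^{ij}\,\bn_X\cdot\nabla_i\nabla_jf$, where $g_X$ is the metric
induced by $X$ and $\nabla_i\nabla_j$ is the Hessian of $\Gamma$, applied to each component.
The curvature vector of $\Gamma_t$ is then $(\CK_XX)\bn_X$. The new unknowns are defined by
$$\bu=\bv\circ X,\qquad\pi=\fp\circ X,\qquad R\bG=\bH\circ X .$$
The matrix $R$ is invertible, and it maps the tangent and normal spaces of $\Gamma$ to those
of $\Gamma_t$. So the second line of \eqref{mag} says that $\bG(t)$ lies in the fixed space
$$\CV=\{\bG\in H^1_r(\dot\Omega)\mid\jp{P\bG}=0,\ \jp{\mu\bG\cdot\bn}=0,\ \bG\cdot\bn_S=0\}.$$
Define $\CV^\sharp$ in the same way, with $r'$ and $\gamma$ in place of $r$ and $\mu$.
The test fields are given by $\Phi\circ X=R\Psi$ with $\Psi\in L_\infty\CV^\sharp\cap H^1_sL_{r'}$.

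Let $\Lambda=(1-\Delta_\Gamma)^{1/2}$, acting on functions or, with the connection Laplacian,
on tangent fields. For $z=(\bu,\pi,\eta)$ with $\jp\bu=0$ and $\bu|_S=0$ we consider the system
$\CN(z,\bG)=0$, whose components are
\begin{equation}\label{N}
\begin{aligned}
\CN_1&=\rho(\pd_t\bu+(\bu-\pd_tX)\cdot\nabla_X\bu)-\DV_X(\bT_X(\bu,\pi)+\bT_M(R\bG)),\\
\CN_2&=\dv(A\bu)=\operatorname{tr}(A\nabla\bu),\\
\CN_3&=\jp{\bT_X(\bu,\pi)+\bT_M(R\bG)}\bn_X-\sigma(\CK_XX)\bn_X,\\
\CN_4&=\pd_t\eta-\bu+Q_X\Lambda P\eta .
\end{aligned}
\end{equation}
Since $Q_X^\top\bn_X=0$ and $PQ_X=P$, the equation $\CN_4=0$ is equivalent to
\begin{equation}\label{gauge}
(\pd_t\eta-\bu)\cdot\bn_X=0,\qquad(\pd_t+\Lambda)P\eta=P\bu .
\end{equation}
The first equation is the kinematic condition, and the second selects the parametrization.
We take $\eta(0)=h_0\bn$. The identity \eqref{weak} becomes
\begin{equation}\label{M}
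\pd_t(\mm\bG)+\CA\bG=0\quad\text{in }(\CV^\sharp)^*,\qquad\mm=\mu JR^\top R,
\end{equation}
where
\begin{align*}
\langle\CA\bG,\Psi\rangle=\int_{\dot\Omega}J\big\{&\alpha^{-1}\mathfrak a_X(R\bG,R\Psi)
-\mu R\bG\cdot\big((\pd_tR)\Psi+(\bu-\pd_tX)\cdot\nabla_X(R\Psi)\big)\\
&-\mu\DV_X(\bu\otimes R\bG)\cdot R\Psi\big\}+\kappa\int_\Gamma(A\bu\cdot\bn)\jp{\mu R\bG}\cdot R\Psi .
\end{align*}

\subsection{Statement of the theorems}

We call $\bw$ \emph{solenoidal} if $(\bw,\nabla\varphi)=0$ for all
$\varphi\in C_0^\infty(\R^N)$, the integral being taken over $\Omega$. The data are
\emph{compatible} if $\bv_0$ is solenoidal and
\begin{itemize}
\item $\jp{\bv_0}=0$ and $\bv_0|_S=0$, when $2/p+1/q<2$;
\item $(\jp{\nu\bD(\bv_0)}\bn_0)_\tau=0$ on $\Gamma_0$, when $2/p+1/q<1$;
\item the second line of \eqref{mag} holds at $t=0$, when $1/p+1/r<1$.
\end{itemize}
Note that $B^{2-2/p}_{q,p}\subset B^{1-1/p}_{r,s}$ by \eqref{exp}. So the next theorem allows in
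particular the magnetic data of \cite{FS}.

\begin{thm}\label{thm:1}
Let $1<p,q<\infty$, $1/p+N/q<2$ and $2/p+1/q\neq1,2$, and let $r,s$ be as in \eqref{exp}.
For every $B>0$ and $d_1<d_0$ there are $T>0$ and $C_B$ with the following properties.
For all compatible data with $|h_0|\le d_1$ and
$$\|h_0\|_{B^{3-1/p-1/q}_{q,p}(\Gamma)}+\|\bv_0\|_{B^{2-2/p}_{q,p}(\dot\Omega_0)}
+\|\bH_0\|_{B^{1-1/p}_{r,s}(\dot\Omega_0)}\le B,$$
problem \eqref{fluid}, \eqref{mag} has a solution on $(0,T)$, whose norms in Definition
\ref{sol} are at most $C_B$. Two solutions with the same data coincide as long as both
exist, up to a function of $t$ in the pressure. The transformed solution $(\bu,\pi,\eta,\bG)$ is a
locally Lipschitz function of $(\bu(0),\bG(0),h_0)$. If $\kappa=0$ and $\mu\bH_0$ is solenoidal,
then $\dv\bH=0$.
\end{thm}

\begin{thm}\label{thm:2}
Assume in addition that $2/p+N/q<2$ and $\|\bH_0\|_{B^{2-2/p}_{q,p}(\dot\Omega_0)}\le B$.
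If $2/p+1/q<1$, assume also that the third line of \eqref{mag} holds at $t=0$, with
$V=\bv_0\cdot\bn_0$. Then $T$ and $C_B$ can be chosen so that the solution belongs to the class
\eqref{class}, with norms at most $C_B$, and satisfies \eqref{mag} almost everywhere.
\end{thm}

\begin{thm}\label{thm:3}
Let $p,q$ be as in Theorem \ref{thm:1}, with $2/p+N/q\ge2$. Suppose that $\Omega$ is bounded and
that $\Gamma$ contains an open piece of a hyperplane. Then there are arbitrarily small compatible
data with $\bH_0=0$ such that $\pd_th\notin L_p((0,T),W^{2-1/q}_q(\Gamma))$ for every $T>0$.
\end{thm}

It makes no difference whether \eqref{class} is read on $\dot\Omega_t$ or after the
Hanzawa transform $X[h\bn]$. Indeed, in both cases the kinematic condition and \eqref{emb} give
$\pd_th\in L_sW^{1-1/r}_r$. So $h\in\BH$, and Lemma \ref{comp} applies.

\section{Linear theory}

In this section $\bar h$ and $h^\flat$ are fixed. We put
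$\bar X=X[(e^{-t\Lambda}\bar h)\bn]$, which is admissible for small $T$.

\subsection{The two phase Stokes equations}

Let $\BZ$ be the space of triples $(\bu,\pi,\zeta)$ with
$$\bu\in\BE(\dot\Omega),\quad\jp\bu=0,\quad\bu|_S=0,\qquad
\nabla\pi\in L_pL_q(\dot\Omega),\quad\jp\pi\in\BG,\qquad\zeta\in\BH .$$
The pressure is taken modulo functions of $t$, and we represent it by requiring $\int_U\pi=0$. Put
$$\BD=L_pH^1_q(\dot\Omega)\cap H^1_p\hat H^{-1}_q,\qquad\BY=L_pL_q\times\BD\times\BG\times\BK .$$
Every $g\in\BD$ is the weak divergence of a field in $H^1_pL_q$, and
$\BD\subset H^{1/2}_pL_q$ by interpolation. The following result is due to Shibata and Saito
\cite{SS}; it is the case of \cite[Theorem 3.1]{FS} with zero initial data and no transport term.

\begin{thm}\label{thm:SS}
For $f_1\in L_pL_q$, $f_2\in\oo\BD$, $f_3\in\oo\BG$ and $f_4\in L_pW^{2-1/q}_q(\Gamma)$, the problem
\begin{gather*}
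\rho\pd_t\bu-\DV\bT(\bu,\pi)=f_1,\quad\dv\bu=f_2\quad\text{in }\dot\Omega,\qquad\bu|_S=0,\\
\jp\bu=0,\quad\jp{\bT(\bu,\pi)}\bn-\sigma(\Delta_\Gamma k)\bn=f_3,\quad\pd_tk-\bu\cdot\bn=f_4\quad\text{on }\Gamma,
\end{gather*}
with zero initial values, has a unique solution with $\bu\in\BE$, $\nabla\pi\in L_pL_q$ and
$k\in H^1_pW^{2-1/q}_q\cap L_pW^{3-1/q}_q$. The solution operator is bounded uniformly for $T\le1$.
\end{thm}

We also use that $\pd_t+\Lambda:\oo\BH\to\BK$ is an isomorphism, uniformly for $T\le1$. This follows
from maximal $L_p$ regularity of $\Lambda$ in $W^{2-1/q}_q$, together with \eqref{emb}. Define
$\CL_X:\oo\BZ\to\oo\BY$ by
$$\CL_X(\bu,\pi,\zeta)=\big(\rho\pd_t\bu-\DV_X\bT_X(\bu,\pi),\ \dv(A\bu),\
\jp{\bT_X(\bu,\pi)}\bn_X-\sigma(\CK_X\zeta)\bn_X,\ \pd_t\zeta-\bu+Q_X\Lambda P\zeta\big).$$

\begin{prop}\label{stokes}
There are $C_0,\delta_1>0$, and for each $L$ a time $T_L>0$, with the following property.
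If $\eta$ is admissible, $\|\eta\|_\BH\le L$, $\|\eta(0)-\bar h\bn\|_{W^{2-1/r}_r}\le\delta_1$ and
$T\le T_L$, then $\CL_{X[\eta]}$ is invertible and $\|\CL_{X[\eta]}^{-1}\|\le C_0$.
\end{prop}

\begin{proof}
Let $X,Y$ be two maps with the regularity and transversality of admissible maps.
If $z$ is supported in a fixed compact subset of an open set $O$, or if $O=\Omega$, then Lemma
\ref{prod} gives
\begin{equation}\label{pert}
\|(\CL_X-\CL_Y)z\|\le\big(C\sup_O|\nabla X(0)-\nabla Y(0)|+C'T^\ep\big)\|z\| .
\end{equation}
Here $C$ depends only on the $C^1$ bounds and the transversality at $t=0$. For the second component we use both
expressions for $\CN_2$ in \eqref{N}. For the fourth we use Lemma \ref{prod}(iii), the bound
$\|\Lambda P\zeta\|_{L_\infty}\le CT^\ep\|\zeta\|_{\oo\BH}$, and the fact that the kernel of $\Lambda$
is smooth off the diagonal. By \eqref{pert}, it suffices to invert $\CL_{\bar X}$ with a bound
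that is uniform for small $T$.

\emph{Step 1: smooth coefficients.}
Let $Y$ be a smooth diffeomorphism, independent of $t$, equal to $\id$ off a compact subset of $U$,
and with $\bn\cdot\bn_Y>0$ on $\Gamma$. Replace $\zeta$ by the equivalent unknowns
$k=\zeta\cdot\bn_Y$ and $\xi=P\zeta$. The last equation of $\CL_Yz=f$ splits into
$$\pd_tk-\bu\cdot\bn_Y=f_4\cdot\bn_Y,\qquad(\pd_t+\Lambda)\xi=P\bu+Pf_4 .$$
Also $\CK_Y\zeta$ differs from $\Delta_{Y(\Gamma)}k$ by a term of lower order. Without this term the
system is triangular. Theorem \ref{thm:SS} for the interface $Y(\Gamma)$ gives $(\bu,\pi,k)$, and the last
equation gives $\xi$. The bounds for $\jp\pi$ in $\oo\BG$ and for $\pd_tk$ in $\BK$ are read off from the
equations. Hence $\CL_Y$ is uniformly invertible for small $T$.

\emph{Step 2: localization.}
Let $X=\id+\theta(\bar X-\id)$ with $0\le\theta\le1$. We shall prove that
\begin{equation}\label{apriori}
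\|z\|_{\oo\BZ}\le C\|\CL_Xz\|_{\oo\BY}\quad\text{for small }T .
\end{equation}
At the cost of lower order terms, we replace $X$ by $X(0)$ in the first three components of $\CL_X$.
Let $U_1\subset U$ be a compact neighbourhood of $\Gamma$ off which $X=\id$. For each $y_0\in U_1$ choose
$Y$ as in Step 1 with $\nabla Y(y_0)=\nabla X(y_0,0)$, by mollifying $X(0)$ and adding a
$C^1$-small correction. By Step 1 and \eqref{pert}, the estimate \eqref{apriori} holds for $z$
supported in a small ball around $y_0$. Taking $Y=\id$, we see that it also holds for $z$ supported off $U_1$.
So there is a finite partition of unity $\{\phi_j\}$, with $\nabla\phi_j\in C_0^\infty(U)$, such that
$\|\phi_jz\|\le C\|\CL_X(\phi_jz)\|$.

With two exceptions, the terms produced by commuting $\phi_j$ with $\CL_X$ are of lower order; note that
$[\Lambda,\phi_j]$ has order zero. The first exception is $\pi\nabla_X\phi_j$. The second is the norm
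of $\pd_t\dv(\phi_jA\bu)$ in $L_p\hat H^{-1}_q$. For $\bw=\pd_t\bu$ and $\varphi\in\hat H^1_{q'}$ with
$\int_U\varphi=0$, we write
$$(\phi_jA\bw,\nabla\varphi)=(A\bw,\nabla(\phi_j\varphi))-(A\bw,\varphi\nabla\phi_j)$$
and use Poincar\'e's inequality on $U$. Summing over $j$, we obtain
\begin{equation}\label{loc}
\|z\|\le C\|\CL_Xz\|+CT^\ep\|z\|+C\|\mathfrak n(\pd_t\bu,\pi)\|_{L_p(0,T)},\qquad
\mathfrak n(\bw,\pi)=\|A\bw\|_{H^1_{q'}(U)^*}+\|\pi\|_{L_q(U)} .
\end{equation}

\emph{Step 3: the pressure.}
We claim that for every $\delta>0$, and for functions $\bw,\bu,\pi$ independent of $t$ with $\int_U\pi=0$,
\begin{equation}\label{ehr}
\begin{aligned}
\mathfrak n(\bw,\pi)\le{}&\delta\big(\|\bw\|_{L_q}+\|\bu\|_{H^2_q(\dot\Omega)}+\|\nabla\pi\|_{L_q(\dot\Omega)}\big)\\
&+C_\delta\big(\|\rho\bw-\DV_X\bT_X(\bu,\pi)\|_{L_q}+\|\dv(A\bw)\|_{\hat H^{-1}_q}
+\|\bu\|_{L_q}+\|\jp\pi\|_{L_q(\Gamma)}\big).
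\end{aligned}
\end{equation}
If not, there is a sequence with $\mathfrak n=1$ for which the first bracket is bounded and the second
tends to zero. The seminorm $\mathfrak n$ is compact, so a weak limit satisfies $\mathfrak n=1$,
$\bu=0$, $\jp\pi=0$, $\rho\bw=-\nabla_X\pi$ and
$$(\rho^{-1}JM^{-1}M^{-\top}\nabla\pi,\nabla\varphi)=0\qquad\text{for all }\varphi\in\hat H^1_{q'}(\Omega).$$
The coefficient matrix is positive definite, continuous up to $\Gamma$ from each side, and piecewise
scalar and constant off $U$. By local regularity \cite{DK}, $\nabla\pi\in L_b$ on bounded subsets of $\Omega$
for all $b<\infty$. If $\Omega$ is unbounded, then $\pi$ is harmonic near infinity, $\nabla\pi\in L_q$, and
the flux of $\nabla\pi$ through large spheres vanishes. Expansion in spherical harmonics gives
$\nabla\pi=O(|y|^{-N})$. So in all cases we may take $\varphi=\pi$. This gives $\pi=0$ and $\bw=0$, a
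contradiction.

Apply \eqref{ehr} at each time, with $\bw=\pd_t\bu$. The norms $\|\bu\|_{L_pL_q}$ and
$\|\jp\pi\|_{L_pL_q(\Gamma)}$ are at most $CT^\ep\|z\|$; for the second, use
$\|f\|_{L_q(\Gamma)}\le C\|f\|_{L_q}^{1-1/q}\|f\|_{H^1_q}^{1/q}$. Inserting this in \eqref{loc} and
choosing first $\delta$ and then $T$ small, we obtain \eqref{apriori}.

\emph{Step 4: continuity method.}
By \eqref{pert} and the compactness of $[0,1]$, the estimate \eqref{apriori} is uniform in $\theta$.
The operator depends continuously on $\theta$, and it is invertible for $\theta=0$ by Step 1.
Hence it is invertible for $\theta=1$.
\end{proof}

\subsection{The magnetic field equations}

Let $\BV$ be the space of $\bG\in\BF_{s,r}(\dot\Omega)$ with values in $\CV$, and let
$\BW=H^{-1/2}_sL_r+L_s(\CV^\sharp)^*$. Put $\CM\bG=\pd_t(\mm\bG)+\CA\bG$.

\begin{prop}\label{magn}
The constants in Proposition \ref{stokes} can be chosen so that, if also $\|\bu\|_\BE\le L$,
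then $\CM:\oo\BV\to\oo\BW$ is invertible and $\|\CM^{-1}\|\le C_0$. Moreover $\CA$, as an operator from
$\BV$ to $\oo\BW$ (after extension by zero to $t<0$), is a Lipschitz function of $(\bu,\eta)$ on bounded sets.
\end{prop}

\begin{proof}
\emph{Step 1: lower order terms.}
The principal part of $\CA$ consists of the terms of $\mathfrak a_X(R\bG,R\Psi)$ in which $R$ is not
differentiated. At each time, the other terms of $\mathfrak a_X$ are bounded by
$$C_L\big(\|\bG\|_{L_\infty}\|\Psi\|_{H^1_{r'}}+\|\bG\|_{H^1_r}\|\Psi\|_{L_{(r/2)'}}\big).$$
All remaining terms of $\langle\CA\bG,\Psi\rangle$ are bounded by
$$C_L\big(\|\bu\|_{H^1_r}+\|\pd_tX\|_{H^1_r}\big)
\big(\|\bG\|_{L_r}\|\Psi\|_{H^1_{r'}}+\|\bG\|_{H^1_r}\|\Psi\|_{L_{r'}}\big).$$
Here we used $L_r\cdot H^1_{r'}\subset L_{r'}$ and, for the surface integral, the trace inequality in
$H^1_1$. The same bounds for differences give the Lipschitz property.

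The inclusion $\oo\BV\subset L_\infty L_r\cap L_sL_\infty$ is of lower order by \eqref{emb}.
So is $L_pL_r\subset\oo\BW$, because $1/p-1/s<1/2$. So is $L_sL_{r/2}\subset\oo\BW$: by mollification,
$f\in L_{r/2}$ is a sum $f_1+f_2$ with $\|f_1\|_{(\CV^\sharp)^*}\le C\lambda^{1-N/r}\|f\|$ and
$\|f_2\|_{L_r}\le C\lambda^{-N/r}\|f\|$, and we take for $\lambda$ a small power of $T$.
Thus all the terms above are of lower order, and so are the commutators of $\CM$ with smooth cut-off functions.
By Lemma \ref{prod}(i), the analogue of \eqref{pert} holds for $\CM$. It therefore suffices to treat
$X=\bar X$ and $\bu=0$.

\emph{Step 2: the flat problem.}
Let $\Omega_\pm=\{\pm x_N>0\}$ and $X=\id$, add the lower order term $\mu\bG$, and work on the whole time line.
By the Marcinkiewicz--Lizorkin theorem in mixed norms \cite{Li}, $\pd_t+1-\gamma_\pm\Delta$ is an
isomorphism from $\BF_{s,r}(\R^N)$ onto $\BF_{s',r'}(\R^N)^*$. By reflection, the same holds in a half space
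with Dirichlet or Neumann conditions. If $\bG$ or $\Psi$ has zero trace, then $\mathfrak a(\bG,\Psi)$ and
$\nabla\bG:\nabla\Psi$ have the same integral over a half space. We first solve the two Dirichlet problems.
The remaining right-hand side annihilates the test fields with zero trace, so it is a functional on their traces.

Let $\mathbb T$ and $\mathbb T^\sharp$ be the trace spaces of $\BF_{s,r}$ and $\BF_{s',r'}$. Write the traces of
$\bG$ and $\Psi$ as $(a,b/\mu_\pm)$ and $(a^\sharp,b^\sharp/\gamma_\pm)$, the last entries being the
normal components. After Fourier transformation in $(t,x')$, with $\operatorname{Re}\lambda=1$, the solution of the
homogeneous equations is $(a,b/\mu_\pm)e^{-\omega_\pm|x_N|}$, where
$\omega_\pm=(\lambda/\gamma_\pm+|\xi|^2)^{1/2}$. By Green's formula it produces the functional
$\mathcal S(a,b)\cdot(a^\sharp,b^\sharp)$, where
$$\mathcal S=\begin{pmatrix}EI&i\jp\gamma\xi\\-i\jp\mu\xi^\top&\omega_++\omega_-\end{pmatrix},
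\qquad E=\gamma_+\mu_+\omega_++\gamma_-\mu_-\omega_- .$$
Using $\gamma_\pm\omega_\pm^2=\lambda+\gamma_\pm|\xi|^2$, we find
$$\det\mathcal S=E^{N-2}(\gamma_+\omega_++\gamma_-\omega_-)(\mu_-\omega_++\mu_+\omega_-).$$
For $\operatorname{Re}\lambda\ge0$ we have $|\arg\omega_\pm|\le\pi/4$. Hence each of the $N$ factors is comparable in
modulus to $\omega=(\lambda+|\xi|^2)^{1/2}$. By homogeneity, $\omega^{-1}\mathcal S$ and its inverse are
Marcinkiewicz multipliers. They are therefore bounded on $\BF_{s,r}$ and on $\mathbb T$.
The same reduction, applied to the scalar heat equation in $\R^N$, shows that
$\omega:\mathbb T\to(\mathbb T^\sharp)^*$ is an isomorphism. So $\mathcal S$ is an isomorphism, and the flat
problem is uniquely solvable. All the symbols are holomorphic and polynomially bounded for
$\operatorname{Re}\lambda\ge1$, so the inverse preserves vanishing on half lines $t<t_0$. It thus acts from
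$\oo\BW$ to $\oo\BV$, uniformly in $T$.

For a flat wall we have $G_N=\Psi_N=0$ on the boundary, and $\mathfrak a$ may again be replaced by
$\nabla\bG:\nabla\Psi$. The problem splits into Dirichlet and Neumann problems.

\emph{Step 3: localization.}
Let $y_0\in\Gamma$. Choose a smooth chart $\Theta$ which flattens $\Gamma$, with
$\nabla\Theta(y_0)=M(y_0,0)$. Choose a smooth matrix field $R_1$ with $R_1(y_0)=R(y_0,0)$ which maps the tangent and normal
spaces of $\Gamma$ to those of the flat interface. The substitution
$\bG\mapsto(R_1\bG)\circ\Theta^{-1}$, and the same for $\Psi$, carries $\CV$ and $\CV^\sharp$ locally to the
flat spaces. At $(y_0,0)$ the new principal coefficients are those of Step 2. Cut off the difference of the
coefficients to a small ball. A Neumann series then gives an invertible operator which agrees with $\CM$
near $y_0$, up to lower order. The same construction works at points of $S$, at interior points, and near infinity.

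Let $\mathcal R_j$ be the resulting local inverses for a finite covering. Let $\{\phi_j\}$ be a subordinate partition of
unity, and let $\tilde\phi_j$ be cut-off functions equal to $1$ on the supports of $\phi_j$. By Step 1,
$\sum_j\tilde\phi_j\mathcal R_j\phi_j$ is a left and right inverse of $\CM$ up to errors of norm $O(T^\ep)$.
\end{proof}

For Theorem \ref{thm:2} we need the following result of Frolova and Shibata \cite{FS1},
restated in \cite[Theorem 3.2]{FS}. Let $\BE_S$ be the space of $\bW\in\BE(\dot\Omega)$ with
$\bW\cdot\bn_S=0$ and $(\curl\bW)\bn_S=0$. Let $\BG_1$ be the space of traces of $\BE$ on $\Gamma$.
Put
$$\mathcal P_X\bW=\big(\mu\pd_t\bW-\alpha^{-1}\Delta_X\bW,\ \jp{\alpha^{-1}\curl_X\bW+\mu(\dv_X\bW)I}\bn_X,\
(I-\bn_X\otimes\bn_X)\jp\bW+\jp{\mu\bW\cdot\bn_X}\bn_X\big).$$

\begin{thm}\label{thm:FS}
Let $f\in L_pL_q\times\BG\times\BG_1$ and $\bW_0\in B^{2-2/p}_{q,p}(\dot\Omega)$. Suppose that the interface and
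wall conditions hold at $t=0$ whenever their traces exist. Then there is a unique $\bW\in\BE_S$ with
$\mathcal P_{\id}\bW=f$ and $\bW(0)=\bW_0$, and it depends boundedly on the data.
\end{thm}

\section{Estimates of the nonlinear terms and existence}

\begin{lem}\label{nonlin}
Let $z_i=(\bu_i,\pi_i,\eta_i)\in\BZ$ and $\bG_i\in\BV$, $i=1,2$, have norms at most $L$, with
$z_1-z_2\in\oo\BZ$ and $\bG_1-\bG_2\in\oo\BV$. Let $\eta_1,\eta_2,\eta_*$ be admissible, with the same
initial value $h_0\bn$ and $\|\eta_*\|_\BH\le L$. Then
$$\|\CN(z_1,\bG_1)-\CN(z_2,\bG_2)-\CL_{X[\eta_*]}(z_1-z_2)\|_{\oo\BY}
\le C_LT^\ep\big(\|z_1-z_2\|_{\oo\BZ}+\|\bG_1-\bG_2\|_{\oo\BV}\big).$$
\end{lem}

\begin{proof}
The coefficients in \eqref{N} are smooth functions $m$ of $(y,\nabla X)$. The principal terms are built from
products $mf$, where $f$ is linear in $z$ or equals $\nabla_i\nabla_jX$. For these we write
$$m_1f_1-m_2f_2-m_*(f_1-f_2)=(m_1-m_2)f_1+(m_2-m_*)(f_1-f_2).$$
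Both $m_1-m_2$ and $m_2-m_*$ vanish at $t=0$, and $\|m_1-m_2\|_\BM\le C_L\|\eta_1-\eta_2\|_{\oo\BH}$.
In particular their maximum norms carry a factor $T^\ep$, which settles the term $\nabla_X\pi$.
The second estimate of Lemma \ref{prod}(i) settles the cases where $f$ is $\nabla\bu$, $\jp\pi$ or
$\nabla_i\nabla_jX$. Its version in $H^1_pL_q$ settles $A\bu$.

In $\CN_4$ we have $f=\Lambda P\eta$. Since $P\eta_i(0)=0$, \eqref{emb} gives
$\|f_i\|_{L_\infty}\le C_LT^\ep$ and $\|f_1-f_2\|_{L_\infty}\le CT^\ep\|\eta_1-\eta_2\|_{\oo\BH}$. So every term
produced by Lemma \ref{prod}(iii) contains a factor $T^\ep$.

For the convection terms and their differences, we use
$$\|\bw\cdot\nabla\bu\|_{L_pL_q}\le\|\bw\|_{L_sL_{r_1}}\|\nabla\bu\|_{L_sL_r}
\le CT^\ep\|\bw\|_{L_sH^1_r}\|\bu\|_\BE,\qquad\bw=\bu\text{ or }\pd_tX .$$
Finally, Lemma \ref{prod}(i) and (ii) bound $\bT_M(R_1\bG_1)-\bT_M(R_2\bG_2)$ in $\oo\BF_{p,q}$, with a factor $T^\ep$.
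This controls both its divergence and its jump.
\end{proof}

\begin{proof}[Proof of existence and continuous dependence in Theorem \ref{thm:1}]
The initial heights under consideration form a compact subset of $W^{2-1/r}_r(\Gamma)$. By a finite covering we may
assume that $h_0\bn$ lies within $\delta_1<\delta_0/2$ of a fixed $\bar h\bn$.

\emph{A first approximation.} Put $\eta_*=(e^{-t\Lambda}h_0)\bn$ and $X_*=X[\eta_*]$. By \eqref{emb},
$\eta_*$ is admissible on an interval $(0,T_B)$. By Lemma \ref{comp}, the transformed data $\bu_0$ and $\bG_0$ lie in
$B^{2-2/p}_{q,p}(\dot\Omega)$ and $B^{1-1/p}_{r,s}(\dot\Omega)$.
Solving Dirichlet problems for the heat equation \cite{DHP}, we extend $\bu_0$ to $\bu_*\in\BE$ with
$\jp{\bu_*}=0$ and $\bu_*|_S=0$. The functions $P\bG_0$ and $\mu\bG_0\cdot\bn$ belong to $B^{1-1/p}_{r,s}$ across
$\Gamma$, by compatibility if $1/p+1/r<1$ and automatically otherwise. Apply the heat semigroup to them, treat
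the normal component near $S$ with the Dirichlet semigroup, and patch. This gives $\bG_*\in\BV$ with $\bG_*(0)=\bG_0$.

Choose $\pi_*$, by extending its jump into $\Omega_+$ with $\CE$, so that $\CN_3\cdot\bn_{X_*}=0$ at
$z_*=(\bu_*,\pi_*,\eta_*)$ and $\bG_*$. Since $\bG_*$ has values in $\CV$, the vector
$\jp{\bT_M(R\bG_*)}\bn_{X_*}$ is normal. So the compatibility conditions show that $\CN_2$ vanishes at $t=0$, and that $\CN_3$
does so whenever its initial value exists. Hence $\CN(z_*,\bG_*)\in\oo\BY$. Its norm is at most a constant $C_1=C_1(B)$,
for $T=T_B$ and therefore for all $T\le T_B$.

\emph{The iteration.} Let $L=2C_0C_1$, and let $z$ belong to the ball of radius $L$ in $\oo\BZ$. For small $T$ the
third component of $z_*+z$ is admissible. Form $\mm$ and $\CA$ from $z_*+z$. By Proposition \ref{magn}, equation
\eqref{M} has a unique solution with initial value $\bG_0$, namely
$$\bG(z)=\bG_*-\CM^{-1}\big(\pd_t(\mm\bG_*-\mm(0)\bG_0)+\CA\bG_*\big).$$
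By Lemma \ref{prod}(i) and Proposition \ref{magn}, it satisfies
\begin{equation}\label{Glip}
\|\bG(z)-\bG_*\|_{\oo\BV}\le C_L,\qquad\|\bG(z_1)-\bG(z_2)\|_{\oo\BV}\le C_L\|z_1-z_2\|_{\oo\BZ},
\end{equation}
where $C_L$ may depend on $B$ but not on $T$. Define
$$\mathcal F(z)=z-\CL_{X_*}^{-1}\CN(z_*+z,\bG(z)).$$
Proposition \ref{stokes}, Lemma \ref{nonlin} and \eqref{Glip} give
$$\|\mathcal F(z)\|\le C_0C_1+C_LT^\ep,\qquad\|\mathcal F(z_1)-\mathcal F(z_2)\|\le C_LT^\ep\|z_1-z_2\| .$$
So for small $T=T(B,d_1)$ the map $\mathcal F$ is a contraction of the ball. Its fixed point solves \eqref{N} and \eqref{M}.

Put $h=k[\eta,0]$. By Lemma \ref{repar}, $h\in C\BB\cap L_pW^{3-1/q}_q$, and $h$ is absolutely continuous in $t$ with
respect to the maximum norm. The normal velocity does not depend on the parametrization. So \eqref{gauge} gives
\begin{equation}\label{kin}
\pd_th=\frac{\bv\cdot\bn_t}{\bn\cdot\bn_t}\circ(\id+h\bn),
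\end{equation}
and $h\in H^1_sC(\Gamma)$. By Lemma \ref{comp} we have obtained a solution.

The pair $(z_*,\bG_*)$ is a Lipschitz function of $(\bu_0,\bG_0,h_0)$. For fixed $T$, the norms of $Z$ and $\oo Z$ are
equivalent on $\oo Z$ for $Z=\BZ,\BY,\BV$. The estimates above, without the factor $T^\ep$, then show that
$\mathcal F$ is Lipschitz in $(z_*,\bG_*)$. Hence so is its fixed point.
\end{proof}

\section{Completion of the proofs of Theorems \ref{thm:1} and \ref{thm:2}}

\subsection{Uniqueness}

We first show that every solution can be written in our parametrization.

\begin{lem}\label{lem:gauge}
Let $(\bv,\fp,\bH,h)$ be a solution, and take $\bar h=h_0$. On a short time interval there is an admissible
$\eta$ with $\eta(0)=h_0\bn$ which parametrizes $\Gamma_t$ and satisfies $\CN_4=0$.
\end{lem}

\begin{proof}
Let $\mathcal C$ be the set of tangent fields $\xi\in\oo\BH$ with norm at most $\delta$. It is convex, and it is
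compact in $CW^{2-1/r}_r$ by \eqref{emb}. For $\xi\in\mathcal C$ put $\eta=\xi+k[h\bn,\xi]\bn$. By Lemma
\ref{repar}, $\eta\in C\BB\cap L_pW^{3-1/q}_q$, and \eqref{adm} holds if $\delta$ and $T$ are small. Let
$\bv_+\in\BE(\R^N)$ extend the velocity from $\Omega_{t+}$, and put $\bu=\bv_+\circ(\id+\eta)$ on $\Gamma$.
Lemma \ref{comp} at fixed times and the trace theorem give
$$\|\bu\|_\BK\le C\big(\|\bv_+\|_{L_p((0,T),H^2_q)}+\|\bv_+\|_{L_s((0,T),H^1_r)}\big).$$
The right-hand side tends to $0$ with $T$. So $\xi\mapsto(\pd_t+\Lambda)^{-1}P\bu$ maps $\mathcal C$ into itself
for small $T$.

If $\xi_l\to\xi$ in $\mathcal C$, then $\eta_l\to\eta$ uniformly, and $\bu_l\to\bu$ in $L_pC(\Gamma)$ by dominated
convergence. The images converge in $CL_q$, hence in $\mathcal C$ by compactness. Schauder's theorem gives a fixed point.
It satisfies the second equation of \eqref{gauge}. By Lemma \ref{repar}, $\eta$ is absolutely continuous in $t$. Since it
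parametrizes $\Gamma_t$, the first equation of \eqref{gauge} holds too. Thus $\pd_t\eta=\bu-Q_X\Lambda\xi$, which lies
in $\BK$ by Lemma \ref{prod}(iii). Hence $\eta\in\BH$.
\end{proof}

Consider two solutions with the same data. Since $h$, $\bv$ and $\bH$ are continuous in time, with values in $\BB$, $L_q$
and $L_r$, the solutions agree on a maximal closed interval $[0,t_0]$. It suffices to show that they agree a little beyond $t_0$,
and we may take $t_0=0$. Lemmas \ref{lem:gauge} and \ref{comp} give two solutions $(z_i,\bG_i)$ of \eqref{N} and \eqref{M}
with the same initial values. The equation $\CN_3\cdot\bn_X=0$ expresses $\jp{\pi_i}$ through the other unknowns. By Lemma
\ref{prod} it shows that $\jp{\pi_i}\in\BG$ and $\jp{\pi_1-\pi_2}\in\oo\BG$. Proposition \ref{magn} gives
$\|\bG_1-\bG_2\|\le C_L\|z_1-z_2\|$. Proposition \ref{stokes} and Lemma \ref{nonlin} then give
$\|z_1-z_2\|\le C_LT^\ep\|z_1-z_2\|$. So the solutions coincide for small $T$.

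\subsection{The divergence of the magnetic field}

Let $\kappa=0$ and let $\mu\bH_0$ be solenoidal. Given $f\in L_{s'}L_{r'}$, consider the backward problem
\begin{equation}\label{back}
\pd_t\varphi+\gamma\Delta\varphi=f\ \text{ in }\dot\Omega_t,\qquad
\jp\varphi=\jp{\gamma\nabla\varphi\cdot\bn_t}=0,\qquad\nabla\varphi\cdot\bn_S=0,\qquad\varphi(T)=0 .
\end{equation}
For a fixed smooth interface this scalar transmission problem has maximal regularity in $\BE_{s',r'}$ \cite{DHP,PrS}.
Transform \eqref{back} by $X$ and reverse time. Lemma \ref{prod}(i) with $(a,b)=(s',r')$ gives the analogue of
\eqref{pert}. The term containing $\pd_tX$ is of lower order, since $s>2$. Steps 2 and 4 of the proof of Proposition
\ref{stokes} now apply, and all commutators are of lower order because there is no pressure. After decreasing $\delta_1$ and
$T(B,d_1)$, we obtain a solution $\varphi\in\BE_{s',r'}$.

Let $\ell(\Phi)$ be the left-hand side of \eqref{weak} minus the right-hand side. We define it without imposing
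interface conditions on $\Phi$. Since $\mu JR\bG-(\mu JR\bG)(0)\in\oo\BF_{s,r}$, Step 1 of the proof of Proposition
\ref{magn} shows that $\ell$ extends continuously to the fields $\Phi\in\BF_{s',r'}$ that vanish for $t>T$. By
mollifying $\Psi$ in time, we see that it vanishes on those which satisfy the conditions for test fields on $\Gamma_t$ and $S$.
Thus $\ell(\nabla\varphi)=0$ for the solution of \eqref{back}.

On the other hand, let $\varphi\circ X$ be smooth in $t$ with values in $H^2_{r'}(\dot\Omega)$, let it vanish near $T$, and let
$\jp\varphi=0$. Put $D_t=\pd_t+\bv\cdot\nabla$. The integrand in \eqref{weak} with $\Phi=\nabla\varphi$ equals
$$-\mu\bH\cdot\nabla D_t\varphi+\mu(\dv\bH)(\gamma\Delta\varphi-\bv\cdot\nabla\varphi).$$
Neither $D_t\varphi$ nor $\mu\bH\cdot\bn_t$ jumps across $\Gamma_t$. Integrating by parts, we get
$$\ell(\nabla\varphi)=\int_0^T\!\!\int_{\dot\Omega_t}\mu(\dv\bH)(\pd_t\varphi+\gamma\Delta\varphi).$$
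By density this also holds for the solution of \eqref{back}. Since $f$ is arbitrary, $\dv\bH=0$.
This completes the proof of Theorem \ref{thm:1}. \qed

\subsection{Proof of Theorem \ref{thm:2}}

Since $2/p+N/q<2$, we have $\BE\subset C^\ep L_\infty$. In \eqref{kin}, both $\bv\circ(\id+h\bn)$ and the
geometric factor now belong to $\BK\cap L_\infty$. So $\pd_th\in\BK$ by Lemma \ref{prod}(iii).

It remains to treat $\bH$. For our solution, the coefficients $m=m(y,\nabla X)$ satisfy $\nabla^2m\in L_pL_q$, by the
Gagliardo--Nirenberg inequality. Hence
$$\|\bW\nabla^2m\|_{L_pL_q}\le C_L\|\bW\|_{L_\infty}\le C_LT^\ep\|\bW\|_{\oo\BE}.$$
Together with Lemma \ref{prod}(i), this shows that multiplication by $m$ has norm at most
$C\|m(0)\|_{L_\infty}+C_LT^\ep$ on $\oo\BE$, and hence on $\oo\BG_1$. So \eqref{pert} holds for
$$\mathcal P_X:\oo\BE_S\to L_pL_q\times\oo\BG\times\oo\BG_1 .$$
For smooth $Y$, the operator $\mathcal P_Y$ is invertible by Theorem \ref{thm:FS} for the interface $Y(\Gamma)$. Its
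commutators with cut-off functions are of lower order. Steps 2 and 4 of the proof of Proposition \ref{stokes}
therefore show that $\mathcal P_X$ is uniformly invertible, after decreasing $\delta_1$ and $T$.

The equations \eqref{mag} for $\bW=\bH\circ X$ differ from $\mathcal P_X\bW=0$ by the terms
$\mu\pd_tX\cdot\nabla_X\bW$, $\mu\DV_X(\bu\otimes\bW-\bW\otimes\bu)$ and the tangential part of
$\kappa(\bu\cdot\bn_X)\jp{\mu\bW}$. These are of lower order, as in Lemma \ref{nonlin}.
Theorem \ref{thm:FS}, with the interface data of an arbitrary extension of $\bH_0\circ X(0)$, provides an extension
$\bW_*\in\BE_S$ of this initial value. By the compatibility conditions, the errors of $\bW_*$ in \eqref{mag} lie in
$L_pL_q\times\oo\BG\times\oo\BG_1$. So \eqref{mag}, with the given $\bv$ and $\Gamma_t$, has a solution
$\bW\in\bW_*+\oo\BE_S$, whose norm is bounded in terms of $B$. Then $R^{-1}\bW\in\BV$, and it solves \eqref{M} by Green's formula.
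By Proposition \ref{magn}, $R^{-1}\bW=\bG$. \qed

\section{Proof of Theorem \ref{thm:3}}

Let the flat piece of $\Gamma$ lie in $\{x_N=0\}$, with $\bn=e_N$. We construct a velocity which is very large on small
balls, and an interface which oscillates rapidly inside these balls.

\emph{Step 1: the data.}
Let $\psi=x_N\chi_1(|x|)$, where $\chi_1$ is a cut-off function equal to $1$ near $0$. The field
$W=(\pd_N\psi)e_1-(\pd_1\psi)e_N$ is solenoidal and equals $e_1$ near $0$. By parity in $x_N$,
$(\bD(W)e_N)_\tau=0$ on $\{x_N=0\}$. The averages $K^{-1}\sum_{l=l_0+1}^{l_0+K}W(2^lx)$ have the same properties.
Their norm in $B^{N/q}_{q,p}$ is $O(K^{1/p-1})$, by the atomic decomposition \cite{RS}, and their norm in
$H^1_N$ is $O(K^{1/N-1})$. Moreover $B^{N/q}_{q,p}\subset B^{2-2/p}_{q,p}$, because $2/p+N/q\ge2$.

Put $a_j=4^{jp'}$. We can therefore choose points $x_j$ of the flat piece, radii $\beta_j\to0$, and multiples $\bw_j$ of
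translates of such averages, with the following properties. The $\bw_j$ have disjoint supports in a small ball centred on the flat piece,
$\bw_j=a_je_1$ for $|x-x_j|<4\beta_j$, and
$\|\bw_j\|_{B^{2-2/p}_{q,p}}+\|\bw_j\|_{H^1_N}\le2^{-j}$.
Let $\varsigma=3-1/p-1/q$ and $\ell_j=\beta_j^{4N}$. Let $\chi_2\in C_0^\infty(\R^{N-1})$ equal $1$ for $|y|\le2$ and
vanish for $|y|\ge3$, with $0\le\chi_2\le1$. Put
$$\bv_0=\sum_{j\ge j_0}\bw_j,\qquad
h_0(y)=\sum_{j\ge j_0}2^{-j}\ell_j^{\varsigma}\beta_j^{-(N-1)/q}\,
\chi_2\Big(\frac{y-x_j}{\beta_j}\Big)\cos\frac{\pi y_1}{\ell_j}.$$
The $j$th term of $h_0$ has norm at most $C2^{-j}$ in $\BB$. Its modulus is at most $\ell_j$, since
$\varsigma>1+(N-1)/q$. At each point of $\Gamma_0$ and for each $j$, either $\Gamma_0$ is flat nearby or $\bD(\bw_j)=0$. So the data
$(\bv_0,0,h_0)$ are compatible, and they are as small as we wish when $j_0$ is large. The solution has $\bH=0$.

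\emph{Step 2: the velocity stays close to $\bv_0$ on the interface.}
Let $\bw=\bv-\bv_0$. We have $\BE\subset L_{p'}L_{q'}\cap L_2H^1_2$ on the bounded set $\Omega$. For $p<2$ the first inclusion
follows from $\BE\subset H^{2/p-1}_pH^{4-4/p}_q$ and $4-4/p>2N/q-N$. Also $\bv_0\in L_b$ for all $b<\infty$. So we may test
\eqref{fluid} with $\bw$, which gives
$$\frac12\frac d{dt}\int\rho|\bw|^2+\frac12\int\nu|\bD(\bw)|^2
=-\frac12\int\nu\bD(\bv_0):\bD(\bw)-\int\rho(\bv\cdot\nabla\bv_0)\cdot\bw
+\sigma\int_{\Gamma_t}\Delta_{\Gamma_t}x\cdot\bw .$$
Each term on the right is at most $C\|\bw\|_{H^1_2}$. For the second, use $\bv\in L_\infty L_r$, $r>2$,
$\nabla\bv_0\in L_N$ and Sobolev's inequality. For the third, integrate by parts and use that $\nabla h$ is bounded in
$W^{1-1/r}_r\subset H^{1/2}_2(\Gamma)$. Korn's inequality gives
$\|\bw(t)\|_{L_2}^2+\int_0^t\|\bw\|_{H^1_2}^2\le Ct$. By the trace inequality,
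\begin{equation}\label{close}
\int_0^t\|\bw\|_{L_2(\Gamma_{t'})}^2\,dt'\le C\int_0^t\|\bw\|_{L_2}\|\bw\|_{H^1_2}\,dt'\le Ct^{3/2}.
\end{equation}

Over the flat piece write $\bv(y,h(y,t),t)=(b,b_N)$. Then $b,b_N\in L_pW^{2-1/q}_q$, and
$$\pd_th+b\cdot\nabla h=b_N .$$
Let $O_j=\{y\in\R^{N-1}\mid|y-x_j|<\beta_j\}$, $t_j=\ell_j/a_j$, and
$E_t=\{y\in O_j\mid|b(y,t)-a_je_1|\le1\}$. For $t\le t_j$ and large $j$, we have
$|h|\le\ell_j+Ct^{1/2}<\beta_j$ on $O_j$. So $\bv_0=a_je_1$ on the part of $\Gamma_t$ over $O_j$. By \eqref{close},
$$\int_0^{t_j}|O_j\setminus E_t|\,dt\le Ct_j^{3/2}\le\tfrac18t_j|O_j|\qquad\text{for large }j .$$
Hence $|E_t|\ge|O_j|/2$ for at least three quarters of the times $t\in(0,t_j)$.

\emph{Step 3: the contradiction.}
Suppose that $\pd_th\in L_pW^{2-1/q}_q$ on some interval $(0,T)$. Then
$$\vartheta(t)=\|\pd_th\|_{W^{2-1/q}_q}+\|(b,b_N)\|_{W^{2-1/q}_q}+\|h\|_{W^{3-1/q}_q}$$
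belongs to $L_p(0,T)$. Let $\ell=\ell_j$, $g=\nabla h$ and $\triangle f=f(\cdot+\ell e_1)-f$. We have
$$b\cdot\triangle^2g=\triangle^2(b_N-\pd_th)-2\,\triangle b\cdot\triangle g(\cdot+\ell e_1)
-\triangle^2b\cdot g(\cdot+2\ell e_1).$$
Second differences of $f\in W^{2-1/q}_q$ have $L_q$ norm at most $C\ell^{2-1/q}\|f\|_{W^{2-1/q}_q}$. Moreover $g$ is bounded and
$\|\triangle g\|_{L_r}\le C\ell^{1-1/r}$. Sobolev's inequality and $r>N$ give
$\|\triangle b\|_{L_{r_1}}\le C\ell^{1-1/q+1/r}\vartheta$. Therefore $b\cdot\triangle^2g$ and $\triangle^2g$ both have $L_q(O_j)$ norm at most
$C\ell^{2-1/q}\vartheta$, and so
$$a_j\|\triangle^2\pd_1h(t)\|_{L_q(E_t)}\le C\ell^{2-1/q}\vartheta(t).$$
For at least half of the times $t\in(0,t_j)$ we have $\vartheta(t)\le(2/t_j)^{1/p}\|\vartheta\|_{L_p}$. Choose such a
time for which also $|E_t|\ge|O_j|/2$. Since
$$\|\triangle^2\pd_1(h(t)-h_0)\|_{L_q}\le C\ell^{1-1/q}t_j^{1/p'}\|\vartheta\|_{L_p},$$
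we obtain
$$\|\triangle^2\pd_1h_0\|_{L_q(E_t)}
\le C\big(a_j^{-1}\ell^{2-1/q}t_j^{-1/p}+\ell^{1-1/q}t_j^{1/p'}\big)
=2Ca_j^{-1/p'}\ell^{\varsigma-1}=2C\,4^{-j}\ell^{\varsigma-1},$$
with $C$ independent of $j$. On the other hand, on $O_j$,
$$|\triangle^2\pd_1h_0|=4\pi\,2^{-j}\ell^{\varsigma-1}\beta_j^{-(N-1)/q}|\sin(\pi y_1/\ell)| .$$
As $|E_t|\ge|O_j|/2$, the left-hand side of the previous inequality is at least $c\,2^{-j}\ell^{\varsigma-1}$, with
$c>0$ independent of $j$. This is impossible for large $j$. \qed

\begin{thebibliography}{99}\small
\bibitem{DHP} R. Denk, M. Hieber and J. Pr\"uss, Optimal $L^p$-$L^q$-estimates for parabolic boundary value problems with inhomogeneous data, Math. Z. 257 (2007), 193--224.
\bibitem{DeT} D. DeTurck, Deforming metrics in the direction of their Ricci tensors, J. Differential Geom. 18 (1983), 157--162.
\bibitem{DK} H. Dong and D. Kim, Elliptic equations in divergence form with partially BMO coefficients, Arch. Ration. Mech. Anal. 196 (2010), 25--70.
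\bibitem{EF} C. M. Elliott and H. Fritz, On approximations of the curve shortening flow and of the mean curvature flow based on the DeTurck trick, IMA J. Numer. Anal. 37 (2017).
\bibitem{FS} E. Frolova and Y. Shibata, Local well-posedness for the magnetohydrodynamics in the different two liquids case, arXiv:2003.00057.
\bibitem{FS1} E. Frolova and Y. Shibata, On the maximal $L_p$-$L_q$ regularity theorem for the linearized electro-magnetic field equations with interface conditions, Zap. Nauchn. Sem. POMI 489 (2020), 130--172.
\bibitem{JW} T. Jing and D. Wang, Strong solutions to the three-dimensional two-phase magnetohydrodynamic equations, arXiv:2409.19511.
\bibitem{JS} J. Johnsen and W. Sickel, On the trace problem for Lizorkin--Triebel spaces with mixed norms, Math. Nachr. 281 (2008).
\bibitem{KPV} C. Kenig, G. Ponce and L. Vega, Well-posedness and scattering results for the generalized Korteweg--de Vries equation via the contraction principle, Comm. Pure Appl. Math. 46 (1993), 527--620.
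\bibitem{KPW} M. K\"ohne, J. Pr\"uss and M. Wilke, Qualitative behaviour of solutions for the two-phase Navier--Stokes equations with surface tension, Math. Ann. 356 (2013), 737--792.
\bibitem{KS} M. K\"ohne and J. Saal, Multiplication in vector-valued anisotropic function spaces and applications to non-linear partial differential equations, arXiv:1708.08593.
\bibitem{Li} P. I. Lizorkin, Multipliers of Fourier integrals and bounds of convolution in spaces with mixed norms. Applications, Math. USSR Izv. 4 (1970).
\bibitem{OgS} T. Ogawa and S. Shimizu, Maximal $L^1$-regularity and free boundary problems for the incompressible Navier--Stokes equations in critical spaces, arXiv:2211.06952.
\bibitem{OS} K. Oishi and Y. Shibata, Local well-posedness for free boundary problem of viscous incompressible magnetohydrodynamics, arXiv:2101.09941.
\bibitem{PS} M. Padula and V. A. Solonnikov, On the free boundary problem of magnetohydrodynamics, Zap. Nauchn. Sem. POMI 385 (2010).
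\bibitem{PrS} J. Pr\"uss and G. Simonett, Moving Interfaces and Quasilinear Parabolic Evolution Equations, Birkh\"auser, 2016.
\bibitem{RS} T. Runst and W. Sickel, Sobolev Spaces of Fractional Order, Nemytskij Operators, and Nonlinear Partial Differential Equations, de Gruyter, 1996.
\bibitem{SS} Y. Shibata and H. Saito, Global well-posedness for incompressible--incompressible two-phase problem, in: Fluids Under Pressure, Birkh\"auser, 2020, Chapter 3.
\bibitem{So} V. A. Solonnikov, Free boundary problems of magnetohydrodynamics in multi-connected domains, Interfaces Free Bound. 14 (2012), 569--602.
\bibitem{Ta} L. Tartar, Interpolation non lin\'eaire et r\'egularit\'e, J. Funct. Anal. 9 (1972), 469--489.
\bibitem{ZFHY} W. Zhang, J. Fu, C. Hao and S. Yang, Global well-posedness of the free boundary problem for incompressible viscous resistive MHD in critical Besov spaces, arXiv:2408.15279.
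\end{thebibliography}
\end{document}
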